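# Voltage phase shift in strongly coupled SQUID cells and in parallel arrays of any length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Within the RSJ model we determine how an external flux $\varphi$ shifts the voltage phases of inductively coupled junctions. For one cell of small inductance $l$ we prove a formula whose relative error is $O(l)$ uniformly in the flux. It corrects the leading term of the known result and resolves the jump near half a flux quantum into an arctangent. For a parallel array we obtain the exact weak-flux response at every length and inductance. We then prove, without any small parameter, that long arrays lose the flux insensitivity of a single cell. Their phase shift per cell is $\varphi+O(\sqrt l)$ on average, and their summed fundamental voltage is at most $C/\varphi$, whatever the length and the inductance.

---

A Josephson junction array is a useful microwave source only if the voltages of its elements add up in phase, and stray flux works against this. Basler, Krech and Platov [1,2] found that the voltage phases in a two-junction cell of very small inductance hardly respond to flux. They left open whether larger arrays share this property. Here we give the correct quantitative law for the cell and settle the question for a parallel row of any length.

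The circuit consists of $N\ge2$ identical junctions without capacitance, each biased by $i_0=I_0/I_C>1$. Neighbouring junctions form loops of normalized inductance $l=2\pi I_CL/\phi_0$, and loop $k$ carries the external flux $\varphi_k$ in units of $\phi_0/2\pi$. In normalized time $t$ the Josephson phases obey

$$\dot x_k+\sin x_k=i_0+J_k-J_{k-1},\qquad lJ_k=x_{k+1}-x_k-\varphi_k,\qquad J_0=J_N=0. \tag{1}$$

The cell of [1] is the case $N=2$. We write $\zeta_0=\sqrt{i_0^2-1}$. Let $D$ be the difference matrix, $(Dx)_k=x_{k+1}-x_k$, and put $A=D^TD$. The letter $C$ denotes positive constants that depend on $i_0$ only.

Equation (1) has a globally attracting locked state, unique up to a time shift, with

$$x_k(t+T)=x_k(t)+2\pi,\qquad v_k=\dot x_k>0,\qquad i_0-1\le\omega=2\pi/T\le i_0+1 .$$

This is the sliding state of Middleton [3] and of Baesens and MacKay [4], and we recall the argument. The mean phase grows at a rate between $i_0-1$ and $i_0+1$, and the deviation from the mean cannot leave a large ball. Brouwer's theorem, applied to one revolution of the mean, gives a solution of the stated period.

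Two ordered solutions of (1) are either identical or strictly ordered at all later times. Take the least $\tau_*\ge0$ such that $x(t+\tau)\ge x(t)$ for all $t$ and all $\tau\ge\tau_*$. If $\tau_*>0$, two distinct ordered solutions would touch. Hence $v\ge0$, and the differentiated equation gives $v>0$. Any other solution lies between two time translates of $x$. The best such translates move monotonically towards each other, and strict ordering applied to a limit solution shows that they merge.

As in [1,2], the phase shift is defined by the fundamental harmonics. With $\langle\cdot\rangle$ the average over a period,

$$[f]=\langle f\,\mathrm e^{-\mathrm i\omega t}\rangle,\qquad V_k=[v_k],\qquad \delta_k=\arg(V_{k+1}/V_k).$$

Earlier work provides the following picture.

(i) For weak coupling, $l\gg1$, a cell obeys $\delta-\sin\delta/(i_0(i_0+\zeta_0))=\varphi$ [2,5]. The slope at zero flux is $i_0/\zeta_0$.

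(ii) For $l\ll1$, voltages computed to first order in $l$ give a small shift, which jumps to $\pi$ at $\varphi\approx\pi-i_0l$ [1,2]. The method was later applied to locking between such cells [6]. Soloviev et al. [7] approximated the mean voltage and the circulating current up to $l\approx1$.

(iii) At $l=0$ a parallel array acts as one junction whose critical current is a structure factor [8].

(iv) Long arrays have been approximated by travelling waves, using harmonic balance at large bias [9] or near underdamped resonances [10].

In (iii) all voltages are in phase, while in (iv) they are not. We know of no earlier estimate that is uniform in both $N$ and $l$ and decides between the two.

We begin with the single cell. For $0\le\varphi\le\pi$ put

$$c=\cos\frac\varphi2,\qquad s=\sin\frac\varphi2,\qquad \zeta=\sqrt{i_0^2-c^2},\qquad r=\frac{c}{i_0+\zeta},$$

$$g=i_0+\frac{2s^2}{i_0+\zeta}+\frac{2s^2\zeta}{c^2}\left(1+\frac{\ln(1-r^2)}{r^2}\right). \tag{2}$$

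At $\varphi=\pi$ the limiting value is $g=i_0+3/(4i_0)$.

**Theorem 1.** *Let $N=2$ and*

$$\delta_*=\arg Z,\qquad Z=4c^2-l^2s^2\zeta^2+2\mathrm i\,l^2sc\,\zeta g. \tag{3}$$

*For $l\le1/C$ and all $0\le\varphi\le\pi$,*

$$|\delta-\delta_*|\le C\,l\sin\delta_* .$$

*Proof.* The case $\varphi=0$ is trivial. Put $\varepsilon=l/2$ and $x_{2/1}=\pi/2+\theta\pm\psi$, with $\psi=\varphi/2+\varepsilon sw$. Then

$$\dot\theta=h:=i_0-\cos\theta\cos\psi,\qquad \varepsilon h\,\partial_\theta w+w=\sin\theta\left(\cos(\varepsilon sw)+\frac cs\sin(\varepsilon sw)\right). \tag{4}$$

Since $h\ge i_0-1$, the locked state is a $2\pi$-periodic function $w(\theta)$. At an extremum of $w$ the derivative term vanishes, which gives $|w|\le2$. Write

$$w=\sin\theta+\varepsilon(c-i_0\cos\theta)+R .$$

These first two terms are also contained in Eq. (5) of [7]. Substitution gives $\varepsilon h\,\partial_\theta R+(1-\varepsilon c\sin\theta)R=O(\varepsilon^2)$, so $R=O(\varepsilon^2)$ by the same extremum argument. Equation (4) then gives $\partial_\theta w=O(1)$.

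The linearization of (4) is contracting, so $w$ is smooth in $\varphi$. Its derivative obeys $\varepsilon h\,\partial_\theta w_\varphi+(1+O(\varepsilon))w_\varphi=O(\varepsilon)$, so $w_\varphi=O(\varepsilon)$. Therefore

$$h=i_0-c\cos\theta+\varepsilon s^2\sin\theta\cos\theta+O(\varepsilon^2), \tag{5}$$

and the $\varphi$-derivative of the remainder is also $O(\varepsilon^2)$.

Introduce the angle $\alpha$ of the unperturbed motion by $\mathrm e^{\mathrm i\theta}=(\mathrm e^{\mathrm i\alpha}+r)/(1+r\mathrm e^{\mathrm i\alpha})$. Then $i_0-c\cos\theta=\zeta\theta_\alpha$ and $\sin\theta=\theta_\alpha\sin\alpha$. We also have

$$\theta_\alpha=1+2\sum_{n\ge1}(-r)^n\cos n\alpha,\qquad \mathrm e^{\mathrm i\theta}=r+(1-r^2)\sum_{n\ge1}(-r)^{n-1}\mathrm e^{\mathrm in\alpha}.$$

Integrating $dt=d\theta/h$ with a suitable time origin gives

$$\omega t=\alpha+\mu G(\alpha)+O(\varepsilon^2),\qquad \mu=\varepsilon s^2/\zeta,\qquad G'=-\sin\alpha\cos\theta,$$

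where

$$G=\frac{r(3-r^2)}2\cos\alpha+\frac{(1-r^2)^2}{2}\sum_{m\ge2}\frac{(-r)^{m-2}}{m}\cos m\alpha .$$

The fundamentals are $V_{2/1}=\Theta\pm U$, with $2\pi\Theta=\oint\mathrm e^{-\mathrm i\omega t}d\theta$ and $2\pi U=\oint\mathrm e^{-\mathrm i\omega t}d\psi$. Denoting averages over $\alpha$ by a bar, we find

$$\Theta=-r-\mathrm i\mu\,\overline{G\,\theta_\alpha\cos\alpha}+O(\varepsilon^2),$$

$$U=\varepsilon s\left(\frac{1-r^2}2(1-\mathrm i\varepsilon i_0)-\mathrm i\mu\,\overline{G\,(\sin\theta)_\alpha\cos\alpha}+O(\varepsilon^2)\right).$$

The contribution of $R$ to $U$ is bounded after an integration by parts.

At $\varphi=\pi$, Eq. (4) is invariant under $(\theta,w)\to(\theta+\pi,-w)$. By uniqueness $\dot\theta$ then has period $T/2$, so $\Theta=0$ and $\delta=\pi=\delta_*$. The explicit terms of $\Theta$ also vanish there. By the derivative bound in (5), the remainder of $\Theta$ is therefore $O(\varepsilon^2r)$.

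We may thus divide, uniformly in $\varphi<\pi$. Since $(1-r^2)/2r=\zeta/c$,

$$\frac U\Theta=-\frac{\varepsilon s\zeta}{c}\Big(1-\mathrm i\varepsilon i_0-\mathrm i\mu\,\overline{GH}+O(\varepsilon^2)\Big),$$

where

$$H=\left(\frac{\theta_\alpha}r+\frac{2(\sin\theta)_\alpha}{1-r^2}\right)\cos\alpha=\frac{1-r^2}{r}\cos\alpha+\sum_{m\ge2}\big((m-2)+mr^2\big)(-r)^{m-2}\cos m\alpha .$$

Parseval's formula gives

$$\begin{aligned}\overline{GH}&=\frac{(3-r^2)(1-r^2)}4+\frac{(1-r^2)^2}4\sum_{m\ge2}\Big(1-\frac2m+r^2\Big)r^{2m-4}\\&=1-r^2+\frac{(1-r^2)^2}{2r^2}\left(1+\frac{\ln(1-r^2)}{r^2}\right).\end{aligned}$$

The first line is positive. The second, with $1-r^2=2\zeta/(i_0+\zeta)$, shows that $i_0+s^2\overline{GH}/\zeta=g$. In particular $g\ge i_0$.

Now $\delta$ is the argument of $1-|U/\Theta|^2+2\mathrm i\operatorname{Im}(U/\Theta)$. Multiplied by $4c^2$, this number is

$$Z'=\operatorname{Re}Z+O(l^4)+\mathrm i\,(1+O(l))\operatorname{Im}Z .$$

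We have $|Z|\ge l^3/C$. This follows from the real part if $c\ge1/2$ or $c\le ls\zeta/4$, and from the imaginary part otherwise. Hence $Z'=Z(1+O(l))$, and $\operatorname{Im}(Z'Z^*)=O(l)\,|Z|\operatorname{Im}Z$. This is the assertion. ∎

Two limits are of interest.

(i) At fixed $\varphi<\pi$,

$$\delta=\tfrac12\,l^2\zeta g\tan(\varphi/2)\,\big(1+O(l)\big). \tag{6}$$

(ii) For $\varphi=\pi-i_0l+O(l^2)$,

$$\delta=\frac\pi2+\arctan\frac{\varphi-(\pi-i_0l)}{(4i_0^2+3)\,l^2/8}+O(l). \tag{7}$$

The position of the step agrees with [1,2], but its width does not. The Fourier coefficients given there yield the width $9l^2/16$ at every bias, which is too small by a factor $8/3$ at $i_0=1.5$. They also yield $\delta\propto\varphi^3$ at small flux, whereas (6) is linear. The reason is that $\delta$ is itself of order $l^2$, so the omitted second-order voltages contribute to its leading term.

We turn to arrays. Parasitic flux is usually weak, and in this case the response can be found exactly.

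**Theorem 2.** *Let $M=DD^T$ be the $(N-1)\times(N-1)$ matrix with $2$ on the diagonal and $-1$ next to it. For any fixed $N$ and $l>0$, and any flux pattern $\boldsymbol\varphi=(\varphi_k)$,*

$$\boldsymbol\delta=\frac{i_0}{\zeta_0}\left(1+\frac{M^2}{l^2\zeta_0^2}\right)^{-1}\boldsymbol\varphi+O(|\boldsymbol\varphi|^2). \tag{8}$$

*Proof.* At zero flux all junctions follow the free solution $x^0$. With $r_0=i_0-\zeta_0$, its voltage is

$$v^0=\frac{\zeta_0^2}{i_0+\cos\zeta_0t}=\zeta_0\sum_{n\in\mathbb Z}(-r_0)^{|n|}\mathrm e^{\mathrm in\zeta_0t}.$$

Choose $a$ with $Da=\boldsymbol\varphi$ and write the linear perturbation in the usual form $v^0z$. Since $\dot v^0=-v^0\cos x^0$,

$$\dot z+\frac1lAz=\frac1lAa\;\frac{i_0+\cos\zeta_0t}{\zeta_0^2}.$$

The homogeneous equation has one neutral mode, the time shift, and all others decay. The locked state is therefore smooth in $\boldsymbol\varphi$. The forcing has no component along the neutral mode, so the frequency is unchanged to first order. The periodic solution is

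$$z=\zeta_0^{-2}\big(i_0a+\operatorname{Re}(\Lambda a\,\mathrm e^{\mathrm i\zeta_0t})\big),\qquad \Lambda=A(A+\mathrm il\zeta_0)^{-1}.$$

Its contribution to the fundamental of $x$ is

$$[v^0z]=\zeta_0^{-1}\big(-r_0i_0a+\tfrac12\Lambda a+\tfrac12r_0^2(\Lambda a)^*\big).$$

The fundamental voltage changes from $-r_0\zeta_0$ by $\mathrm i\zeta_0[v^0z]$. Using $1+r_0^2=2i_0r_0$, its phase changes by

$$-\frac{\operatorname{Re}[v^0z]}{r_0}=\frac{i_0}{\zeta_0}(1-\operatorname{Re}\Lambda)a=\frac{i_0}{\zeta_0}\left(1+\frac{A^2}{l^2\zeta_0^2}\right)^{-1}a .$$

Applying $D$ and using $DA=MD$ gives (8). ∎

For one cell the slope is $i_0\zeta_0l^2/(4+l^2\zeta_0^2)$, which joins (6) to the weak-coupling value $i_0/\zeta_0$. For uniform flux, (8) is the real part of the solution of a second-order difference equation:

$$\left.\frac{d\delta_k}{d\varphi}\right|_{\varphi=0}=\frac{i_0}{\zeta_0}\left(1-\operatorname{Re}\frac{\cosh\gamma(k-N/2)}{\cosh(\gamma N/2)}\right),\qquad 4\sinh^2\frac\gamma2=\mathrm il\zeta_0 . \tag{9}$$

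Strong coupling thus suppresses the shift only within about $\sqrt{2/(l\zeta_0)}$ cells of the ends. For $l=0.1$ and $i_0=1.5$ this is about four cells. Further inside, the sensitivity is that of weak coupling, however small $l$ is.

The remainder in (8) may depend on $N$, so (9) does not yet describe a long array at a given flux. The next result does. Let

$$q_k=\langle x_{k+1}-x_k\rangle=\varphi+l\langle J_k\rangle$$

be the mean total flux in loop $k$, external plus self-induced.

**Theorem 3.** *There is a constant $C$, depending on $i_0$ only, such that for all $N\ge2$, all $l>0$ and every uniform flux $0<\varphi\le\pi$,*

$$\varphi/C\le q_k\le C\varphi,\qquad |q_k-\varphi|\le C\sqrt l, \tag{10}$$

$$\sum_{k=1}^{N-1}|\delta_k-q_k|\le C\left(1+\frac1l\right), \tag{11}$$

$$\left|\sum_{k=1}^NV_k\right|\le\frac C\varphi . \tag{12}$$

*Angles are compared modulo $2\pi$, and $\delta_k$ may be given any value if $V_kV_{k+1}=0$.*

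The proof needs a Harnack inequality that is uniform in length and coupling. For a chain of $n\ge1$ sites put

$$P_\sigma=\mathrm e^{-\sigma A/l},\qquad \Gamma=\int_0^{3T}P_\sigma\,d\sigma .$$

The matrix $P_\sigma$ is symmetric and stochastic. It is obtained, by reflection at both ends, from the kernel $p_\sigma(m)=\mathrm e^{-2\sigma/l}I_m(2\sigma/l)$ of the infinite chain, where $I_m$ is the modified Bessel function. We use three properties.

(a) *Every entry of $\sigma P_\sigma$ increases with $\sigma$.* This is a lattice form of the Li–Yau inequality [11]. The function $y=I_m'(\xi)/I_m(\xi)$ is positive and obeys $y'=1+m^2/\xi^2-y/\xi-y^2$. It exceeds $1-1/\xi$ for $\xi\le1$. At a first contact with $1-1/\xi$ we would have $y'=1/\xi+m^2/\xi^2>1/\xi^2$, which is impossible. Hence $\xi\mathrm e^{-\xi}I_m(\xi)$ increases, and so does the sum over images.

(b) *$\Gamma_{kj}\le C(1/n+\sqrt l)$.* The eigenvalues of $A$ are $4\sin^2(\pi m/2n)\ge4m^2/n^2$ for $0\le m<n$. The cosine expansion then gives $(P_\sigma)_{kj}\le1/n+\sqrt{l/\sigma}$.

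(c) *For any sequence $y$, $\sum_{k,j}\Gamma_{kj}|y_j-y_k|\le Cl^{-1/2}\operatorname{Var}y$*, where $\operatorname{Var}y=\sum_k|y_{k+1}-y_k|$. Indeed, the reflected extension of $y$ satisfies $\sum_{k=1}^n|y_{k+m}-y_k|\le2|m|\operatorname{Var}y$, and $p_\sigma$ has variance $2\sigma/l$.

**Lemma.** *Let $u(t)$ be $T$-periodic and let $b,f$ be constant nonnegative vectors. Suppose that, componentwise, $u\ge-b$ and $|\dot u+Au/l|\le|u|+f$. Then, with $K=2\mathrm e^{6\pi/(i_0-1)}$,*

$$\max_tu_k\le K\max\big(0,\min_tu_k\big)+C\big(\Gamma(b+f)\big)_k . \tag{13}$$

*Proof.* With $\beta=2b+f$ we have $-u-\beta\le\dot u+Au/l\le u+\beta$. For $T\le\sigma\le2T$, Duhamel's formula and periodicity give

$$u(t)\le\mathrm e^T\big(P_Tu(t)+\Gamma\beta\big),\qquad P_\sigma u(t)\le\mathrm e^\sigma\big(u(t+\sigma)+\Gamma\beta\big).$$

By (a), $P_T\le2P_\sigma$. Since $u+b\ge0$, this gives $P_Tu\le2P_\sigma u+2P_\sigma b$. Property (a) also gives $P_\sigma\le3P_{\sigma'}$ for $2T\le\sigma'\le3T$, so $P_\sigma b\le3\Gamma b/T$. Now choose $\sigma$ so that $u_k$ is minimal at $t+\sigma$, and combine these inequalities. ∎

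*Proof of Theorem 3.* The voltages are positive and obey $\dot v_k+(Av)_k/l=-v_k\cos x_k$. The lemma with $b=f=0$ gives

$$\omega/K\le v_k\le K\omega. \tag{14}$$

By (1) it follows that $|J_k-J_{k-1}|\le C$. Hence $|J_k|\le C\min(k,N-k)$.

*Time leads.* Put $x_0=x_1-\varphi$ and $x_{N+1}=x_N+\varphi$. Every junction then obeys the same equation,

$$\dot x_k+\sin x_k=i_0+(x_{k+1}-2x_k+x_{k-1})/l .$$

We compare the array with its own translate in space and time,

$$W_k(t)=x_k(t+\tau)-x_{k+1}(t),\qquad 0\le k\le N .$$

For $1\le k\le N-1$,

$$\dot W_k=\sin x_{k+1}(t)-\sin x_k(t+\tau)+(W_{k+1}-2W_k+W_{k-1})/l. \tag{15}$$

By (14), $W_k$ increases with $\tau$ at a rate between $\omega/K$ and $K\omega$. Define $\tau_k^+$ by $\min_tW_k=0$ and $\tau_k^-$ by $\max_tW_k=0$. Since $\langle W_k\rangle=\omega\tau-q_k$, with $q_0=q_N=\varphi$,

$$\omega\tau_k^-\le q_k\le\omega\tau_k^+ .$$

Suppose $\tau_k^+\ge\tau_{k\pm1}^+$ for some $1\le k\le N-1$, and take $\tau=\tau_k^+$. Then $W_k$ and $W_{k\pm1}$ are nonnegative. At a zero of $W_k$ both $\dot W_k$ and the difference of the sines vanish. So (15) forces $W_{k\pm1}=0$ there, that is, $\tau^+_{k\pm1}=\tau^+_k$.

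Consequently the sequence $\tau_k^+$ keeps increasing once it has increased. Likewise $\tau_k^-$ keeps decreasing once it has decreased. With $\tau^+=\max(\tau_0^+,\tau_N^+)$ and $\tau^-=\min(\tau_0^-,\tau_N^-)$ we obtain

$$\tau^-\le\tau_k^-\le\tau_k^+\le\tau^+,\qquad \operatorname{Var}(\tau_k^+)\le2(\tau^+-\tau^-). \tag{16}$$

Each of $\tau^\pm$ is a time during which an end junction advances by $\varphi$. In the rest of the period that junction advances by at least $\pi$. So (14) gives

$$\varphi/K\le\omega\tau^\pm\le\min\big(K\varphi,\;2\pi-\pi/K\big). \tag{17}$$

This proves the first part of (10).

*The ends.* Direct substitution gives

$$W_0-W_1=lJ_1(t),\qquad W_N-W_{N-1}=lJ_{N-1}(t+\tau).$$

By (15), $(W_1,\dots,W_{N-1})$ therefore satisfies the differential inequality of the lemma with $n=N-1$. Here $f\le C$ at the end sites and $f=0$ elsewhere.

Let $l\le1$ and take $\tau=\tau^+$, so that $W\ge0$. One of $W_0$, $W_N$ has a zero, say $W_0$, and then $\min_tW_1\le Cl$. The lemma and (b) give $W_1\le C(\sqrt l+1/N)$ at all times. We average this over $t$ and use $|q_1-\varphi|\le Cl$. We argue in the same way with $-W$ at $\tau=\tau^-$. Since $\omega\tau^-\le\varphi\le\omega\tau^+$, the result is

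$$|\omega\tau^\pm-\varphi|\le C\big(\sqrt l+1/N\big). \tag{18}$$

For $l>1$ this bound follows at once from (17).

If $N\ge l^{-1/2}$, (18) gives the second part of (10). Otherwise $|q_k-\varphi|=l|\langle J_k\rangle|\le CNl\le C\sqrt l$.

*Distance from a travelling wave.* Put $d_k=\tau_k^+-\tau_k^-$. It vanishes exactly when junction $k+1$ is a time translate of junction $k$. We claim that

$$\sum_{k=0}^{N-1}d_k\le C. \tag{19}$$

For $N\le l^{-1/2}$ this follows from (16) and (18).

For $N>l^{-1/2}$ these equations give $\operatorname{Var}(\tau_k^+)\le C\sqrt l$. Fix $k\ge1$ and take $\tau=\tau_k^+$. Then $\min_tW_k=0$ and $\max_tW_k\ge\omega d_k/K$. Moreover $W_j\ge-K\omega|\tau_j^+-\tau_k^+|$ for every $j$. The lemma yields

$$d_k\le C\sum_j\Gamma_{kj}\big(|\tau_j^+-\tau_k^+|+f_j\big).$$

Sum over $k$. By (c) the first term contributes at most $Cl^{-1/2}\sqrt l$. The second contributes at most $C$, because the columns of $\Gamma$ sum to $3T$. Together with $d_0\le T$ this proves (19).

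*Fundamental harmonics.* At $\tau=\tau_k^+$ we have $0\le W_k\le K\omega d_k$. With $z_k=\mathrm e^{\mathrm i\omega\tau_k^+}$ we also have $\mathrm i\omega[W_k]=z_kV_k-V_{k+1}$. Hence

$$|V_{k+1}-z_kV_k|\le Cd_k. \tag{20}$$

By (17), $|z_k-1|\ge\varphi/C$, so

$$V_k=\frac{V_{k+1}-V_k}{z_k-1}+O(d_k/\varphi).$$

By (16) and (17), the sequence $1/(z_k-1)$ has variation at most $C\varphi/\varphi^2$. Summation by parts, with $|V_k|\le\omega$ and (19), gives (12).

For (11) we need a lower bound on the amplitudes. We first bound $F_k=[\sin x_k]$, using the sign-matching argument familiar from the Sturm–Hurwitz theorem. Let $x_k(t_1)=-\pi/2$ and $x_k(t_2)=\pi/2$, and put

$$\chi(t)=2\sin\frac{\omega(t-t_1)}2\,\sin\frac{\omega(t_2-t)}2 .$$

This function is a constant plus a fundamental of unit amplitude, and it has the sign of $\cos x_k$. While $|x_k|\le\pi/4$, both arguments lie in $[\pi/8K,\ \pi-\pi/2K]$ by (14). Therefore

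$$\omega|F_k|\ge\Big\langle\chi\,\frac{d}{dt}\sin x_k\Big\rangle\ge\frac{2\sqrt2}{T}\sin^2\frac{\pi}{8K}.$$

The fundamental of (1) reads

$$V_k+F_k=\frac{V_{k+1}-2V_k+V_{k-1}}{\mathrm i\omega l}.$$

Put $\eta_k=d_k+d_{k-1}$. By (20), $|V_{k\pm1}|\le|V_k|+C\eta_k$, and so

$$|V_k|+\eta_k\ge\frac{1}{C(1+1/l)} .$$

Using (20) once more,

$$|\delta_k-\omega\tau_k^+|\le C\min\Big(1,\frac{\eta_k}{|V_k|}\Big)\le\frac{C\eta_k}{|V_k|+\eta_k}\le C\Big(1+\frac1l\Big)\eta_k .$$

Finally $|q_k-\omega\tau_k^+|\le\omega d_k$. Summing with (19) gives (11). ∎

Theorem 3 has three consequences.

(i) The voltage phase shift of a long array follows the flux:

$$\frac1{N-1}\sum_k|\delta_k-\varphi|\le C\left(\sqrt l+\frac{1+1/l}{N}\right). \tag{21}$$

(ii) The limits of strong coupling and large size do not commute. For fixed $N$ and $l\to0$, the bound on $J_k$ gives $x_{k+1}-x_k\to\varphi$ and $V_{k+1}-V_k\to0$. The array then becomes the single junction of [8], with critical current $S=|\sin(N\varphi/2)|/(N\sin(\varphi/2))$. Its fundamental has modulus $S\zeta_S/(i_0+\zeta_S)$, where $\zeta_S=\sqrt{i_0^2-S^2}$. Thus $\delta_k\to0$ whenever $S\ne0$. In the opposite order of limits, (21) gives $\delta_k\to\varphi$ on average.

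(iii) At zero flux the coherent sum $|\sum_kV_k|=N\zeta_0(i_0-\zeta_0)$ grows with $N$. By (12), at flux $\varphi$ it cannot exceed the sum of $O(1/\varphi)$ junctions oscillating in phase at zero flux, for any length and inductance. This order is optimal. For $\varphi\le\pi/2$, $N=\lfloor\pi/\varphi\rfloor$ and $l\to0$, the formula in (ii) gives a limit of at least $\sqrt2\,\zeta_0/((i_0+\zeta_0)\varphi)$.

These results concern one row of identical overdamped junctions without mutual inductances. We have not optimized the constants. Nor do we claim that the length $1/l$ in (21) is sharp, since the weak-flux law (9) crosses over already at $N\sim l^{-1/2}$.

To conclude, the phase shift of a strongly coupled cell is given at all fluxes by (3). It is of order $l^2$, apart from an arctangent step of width $(4i_0^2+3)l^2/8$ beyond which it is close to $\pi$. This insensitivity is a property of short arrays. In a long parallel array the phase shift equals the mean total flux up to an error that is summable along the row, and no reduction of the inductance prevents the fundamental voltages from cancelling.

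**References**

[1] M. Basler, W. Krech and K. Yu. Platov, *Phase-locking in strongly coupled SQUID cells*, arXiv:cond-mat/9404021.

[2] M. Basler, W. Krech and K. Yu. Platov, Phys. Rev. B 52 (1995) 7504; arXiv:cond-mat/9502048.

[3] A. A. Middleton, Phys. Rev. Lett. 68 (1992) 670.

[4] C. Baesens and R. S. MacKay, Nonlinearity 11 (1998) 949.

[5] A. K. Jain, K. K. Likharev, J. E. Lukens and J. E. Sauvageau, Phys. Rep. 109 (1984) 309.

[6] M. Basler, W. Krech and K. Yu. Platov, arXiv:cond-mat/9603041 and arXiv:cond-mat/9605159.

[7] I. I. Soloviev, N. V. Klenov, A. E. Schegolev, S. V. Bakurskiy and M. Yu. Kupriyanov, *Analytical derivation of DC SQUID response*, arXiv:1608.02325.

[8] J. Oppenländer, Ch. Häussler and N. Schopohl, Phys. Rev. B 63 (2000) 024511.

[9] G. Filatrella and K. Wiesenfeld, *Magnetic field effect in a two-dimensional array of short Josephson junctions*, arXiv:chao-dyn/9504017.

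[10] A. E. Duwel et al., *Discreteness-induced resonances and AC voltage amplitudes in long one-dimensional Josephson junction arrays*, arXiv:cond-mat/9710207.

[11] P. Li and S.-T. Yau, Acta Math. 156 (1986) 153.
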